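# Universal growth of Rydberg chains in dephased one-dimensional condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long-time law for the Rydberg excitation of a dense one-dimensional Bose-Einstein condensate from the many-body master equation, keeping the full van der Waals interaction. For dephasing of any strength relative to the collective Rabi frequency, we prove that the number of excitations per unit length grows as $c\,(\gamma\Omega^2\varrho t/2C_6^2)^{1/13}$, where $\varrho$ is the atomic line density and $c$ is a universal constant between $0.60$ and $0.64$. We also show that the rescaled spacings have a universal limiting distribution, and that independent dephasing and common laser noise enter only through their sum $\gamma$.

---

Interactions between Rydberg atoms are so strong that one excitation can prevent others over many micrometres. In a dense cloud the atoms within this distance share the excitation and respond to the laser as a single super-atom [1,2]. The number of excitations then levels off at a value described by mean-field scaling laws [3]. Viteau *et al.* [4] produced chains of super-atoms in elongated condensates and optical lattices. They found the number of excitations to be proportional to the length of the cloud, and interpreted this in terms of a fixed blockade radius. In the lattice they also saw the number keep rising after its apparent saturation, which they ascribed to dephasing and described with a fitted rate.

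For strong dephasing, Lesanovsky and Garrahan [5] replaced the quantum dynamics by classical rate equations, which predict growth as $t^{1/13}$ in one dimension. The associated slowing down has been observed [6]. Gutiérrez *et al.* [7] reduced these equations to a deposition process and obtained its self-similarity from an approximation in which gaps are halved. They confirmed it by simulation and asked how much of it survives in the quantum regime. The evidence so far comes from simulations of eight atoms together with a mean-field argument [8], and from semiclassical simulations of larger lattices [9]. Rigorous limit laws are known for gaps that split independently [10] and for a nucleation model that approaches such a process [11]. They do not apply here, because the tail of the interaction couples the gaps with the same relative strength at every scale.

Here we prove the growth law for the quantum dynamics in the super-atom regime. We show that it has a sharp prefactor, which we determine to within about 3% without adjustable parameters, and that the whole spacing distribution converges. The dephasing may be arbitrarily weak compared with the collective Rabi frequency, so that the early dynamics is coherent and rate equations do not describe it.

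We consider $N$ two-level atoms whose motion is neglected. Initially all are in the ground state and occupy the uniform orbital $\varphi=l^{-1/2}$ on $[0,l]$. Since positions are conserved, this is equivalent, for our observables, to averaging over independent uniform positions. With $\hbar=1$, Rydberg projectors $n_i$ and $N_R=\sum_in_i$, the dynamics is

$$
\begin{aligned}
H&=H_\Omega-\Delta N_R+\sum_{i<j}\frac{C_6\,n_in_j}{|x_i-x_j|^6},\qquad H_\Omega=\frac\Omega2\sum_i\sigma_i^x,\\
\dot\rho&=-i[H,\rho]+2\gamma_1\sum_i\mathcal D[n_i]\rho+2\gamma_2\,\mathcal D[N_R]\rho ,
\end{aligned}\tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$. The rate $\gamma_1$ describes independent dephasing and $\gamma_2$ describes laser phase noise common to all atoms. We write $\gamma=\gamma_1+\gamma_2$ and $\varrho=N/l$, and take $N\to\infty$ at fixed collective coupling $G=\sqrt N\,\Omega/2$. Our result is expressed in terms of the length

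$$
R(t)=\left(\frac{2C_6^2}{\gamma\Omega^2\varrho\,t}\right)^{1/13}=\left(\frac{C_6^2\,l}{2\gamma G^2t}\right)^{1/13}.\tag{2}
$$

*There are a number $c$ and a probability distribution $\mu$ on $(0,\infty)$, both independent of all parameters, such that for all $G,C_6,l,\gamma_1>0$, all $\gamma_2\ge0$ and all real $\Delta$,*

$$
\lim_{t\to\infty}\lim_{N\to\infty}\left\langle\left|\frac{N_R\,R(t)}{l}-c\right|\right\rangle=0,\qquad 0.60\le c\le0.64 .\tag{3}
$$

*In the same limit, the empirical distribution of the distances between neighbouring excitations, in units of $R(t)$, converges weakly in probability to $\mu$. Moreover $\mu((0,s])\le s^{12}/c$.*

The proof has four parts. We take the limit $N\to\infty$, show that the resulting quantum process eventually coincides with classical deposition, prove that the deposition process forgets its past, and finally bound $c$. In the first two parts, $C$ and $\kappa$ denote positive constants that may depend on the fixed parameters but not on $N$, on time or on the configuration.

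We first unravel the independent dephasing into quantum jumps $n_i$ [12], and call an atom *marked* after its first jump. For a single super-atom it is known that such jumps transfer the excitation to states without collective coupling [13]. Let $m$ be the number of marked atoms and $\mathcal N$ the number of excited unmarked atoms. Put $\mathcal M=m+\mathcal N$ and $\nu=\langle\mathcal N\rangle$.

Only the drive on unmarked atoms changes $\mathcal M$, and its block between $\mathcal M=j-1$ and $\mathcal M=j$ has norm at most $G\sqrt j$. The probability $P_j$ that $\mathcal M\ge j$ therefore obeys $\dot P_j\le2G\sqrt{jP_jP_{j-1}}$. By the Cauchy-Schwarz inequality, both the mean energy of this drive and its contribution to $\dot\nu$ are at most $2G\sqrt\nu$ in modulus. Thus $\dot\nu\le2G\sqrt\nu-2\gamma_1\nu$, and for every $N$

$$
P_j\le\frac{(Gt)^{2j}}{j!},\qquad \nu\le\frac{G^2}{\gamma_1^2},\qquad \langle m\rangle=2\gamma_1\int_0^t\nu\,dt' .\tag{4}
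$$

Switching off the drive on marked atoms changes the state by at most $\Omega\int\langle m\rangle dt=O(N^{-1/2})$ in trace norm. Marked atoms then stay excited, and we call them *frozen*. We record the set $\xi$ of their positions and define their field

$$
v_\xi(x)=\sum_{y\in\xi}|x-y|^{-6}.
$$

In the limit, the remaining excitations are bosons $b(x)$ on $[0,l]$ with number operator $\mathcal N$. Let $B=l^{-1/2}\int b(x)\,dx$. Let $W$ multiply the $k$-particle wavefunction by

$$
\sum_j[C_6v_\xi(y_j)-\Delta]+\sum_{i<j}C_6|y_i-y_j|^{-6}.
$$

Between jumps the state evolves with the generator

$$
\mathcal K=-D-iG(B+B^\dagger),\qquad D=iW+Q,\qquad Q=\gamma_1\mathcal N+\gamma_2\mathcal N^2 .\tag{5}
$$

There are *freezing* jumps $\sqrt{2\gamma_1}\,b(x)$, which add $x$ to $\xi$, and *common* jumps $\sqrt{2\gamma_2}\,\mathcal N$. The constant $m$ drops out of the latter because $\mathcal D[m+\mathcal N]=\mathcal D[\mathcal N]$. Since $B+B^\dagger$ is infinitesimally bounded relative to $D$, the operator $\mathcal K$ generates a contraction semigroup. The estimates (4) hold for this process as well and exclude explosion.

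To justify the limit, let $J$ map a $k$-particle Fock state to the symmetric state of the $N-m$ unmarked atoms in which the other $N-m-k$ atoms are in the ground state with orbital $\varphi$. Set $J=0$ if $k>N-m$. This map intertwines $D$ and both kinds of jump exactly. On the $k$-particle sector, the drive applied after $J$ gives

$$
\tfrac\Omega2\sqrt{N-m-k}\,JB^\dagger+\tfrac\Omega2\sqrt{N-m-k+1}\,JB,
$$

plus a term of norm at most $\frac\Omega2\sqrt k$ in which the de-excited atom is orthogonal to $\varphi$. On a vector $\psi$ it thus differs from $GJ(B+B^\dagger)$ by at most $3GN^{-1/2}\|(\mathcal M+1)\psi\|$. Duhamel's formula and (4) give a trace-norm error $O(N^{-1/2})$ on bounded time intervals. The law of the excitation positions therefore converges in total variation. By (4), all moments of $N_R$ converge to those of $\mathcal M$.

We need two general properties of the limiting process. The first follows from the energy balance. At finite $N$, Eq. (1) gives $d\langle H\rangle/dt=-\gamma\langle H_\Omega\rangle$ with $\langle H\rangle=0$ initially, and $|\langle H_\Omega\rangle|\le2G\sqrt\nu+\Omega\langle m\rangle/2$. By convexity, $k\ge1$ excitations in $[0,l]$ have interaction energy at least $C_6(k-1)^7/l^6$. Letting $N\to\infty$ and using (4), we obtain

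$$
\langle\mathcal M^7\rangle\le C\Big(1+\langle\mathcal M\rangle+\int_0^t\sqrt\nu\,dt'\Big)\le C\Big(1+\langle\mathcal M\rangle+\sqrt{t\langle\mathcal M\rangle}\Big).
$$

Hence

$$
\langle\mathcal M^7\rangle^{1/7}\le C(1+t)^{1/13}.\tag{6}
$$

In particular $\int_0^t\nu\,dt'=o(t)$, so there are arbitrarily late times at which $\nu$ is arbitrarily small.

The second property is that freezing never stops. Let $\sigma(t)$ be the unnormalized state conditioned on no further freezing, and let $p=\operatorname{tr}\sigma$. Since $\dot p=-2\gamma_1\operatorname{tr}\mathcal N\sigma$, the time integral of $\operatorname{tr}\mathcal N\sigma$ is finite. Choose a nonnegative one-particle state $\chi$ supported away from $\xi$. Then

$$
\frac d{dt}\langle\chi|\sigma|0\rangle=-iG\langle\chi|B^\dagger|0\rangle\,p+O\big(\sqrt{\operatorname{tr}\mathcal N\sigma}\big),
$$

with a constant that may depend on $\xi$. Integrating up to time $T$ gives $p(\infty)T=O(1+\sqrt T)$, so $p(\infty)=0$. Thus $|\xi|\to\infty$ almost surely.

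As frozen atoms accumulate, the smallest level shift $U=C_6\min_xv_\xi(x)\ge C_6|\xi|/l^6$ becomes large. This makes the next step of the process classical, whatever the value of $\gamma/G$.

*(A) Start from the vacuum, with $U$ large. Up to an error $C/U$ in trace norm, the next freezing event occurs with the rate density*

$$
\lambda(x)=\frac{2\gamma G^2}{lC_6^2}\,v_\xi(x)^{-2}\tag{7}
$$

*and leaves the vacuum behind.*

To prove this we dress the vacuum to second order. Put $\psi_0=|0\rangle$, $\psi_{k+1}=-iGD^{-1}B^\dagger\psi_k$ and $\psi=\psi_0+\psi_1+\psi_2$. Explicitly,

$$
\psi_1(x)=\frac{-iG\,l^{-1/2}}{\gamma+i[C_6v_\xi(x)-\Delta]}.
$$

Then $\epsilon=\|\psi_1\|\le C/U$ and $\|\psi_2\|\le C\epsilon/U$. Define $\omega$ by $iGB\psi_1=\omega\psi_0$, so that $\operatorname{Re}\omega=\gamma\epsilon^2$ and $|\omega|\le C/U$. Substitution gives

$$
\mathcal K\psi=-\omega\psi+r,\qquad r=\omega(\psi_1+\psi_2)-iG(B+B^\dagger)\psi_2 .
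$$

The remainder has norm at most $C\epsilon/U$. It is orthogonal to the vacuum, so it lies in the subspace where $Q\ge\gamma$. The error $\phi(t)=e^{t\mathcal K}\psi_0-e^{-\omega t}\psi$ solves $\dot\phi=\mathcal K\phi+e^{-\omega t}r$, and therefore

$$
\frac d{dt}\|\phi\|^2\le-\langle\phi|Q|\phi\rangle+\frac{\|r\|^2}{\gamma}e^{-2\gamma\epsilon^2t}.
$$

Integration yields

$$
\int_0^\infty\langle\phi|Q|\phi\rangle\,dt\le\|\psi_1+\psi_2\|^2+\frac{\|r\|^2}{2\gamma^2\epsilon^2}\le\frac C{U^2}.
$$

Twice the left-hand side is the squared norm of the jump amplitudes generated by $\phi$, summed over the time, type and position of the jump. The amplitudes generated by $e^{-\omega t}\psi_2$ also have squared norm at most $C/U^2$.

Up to an error $C/U$, the first jump is therefore generated by $e^{-\omega t}\psi_1$ and occurs at the constant rate $2\gamma\epsilon^2$. With probability $\gamma_1/\gamma$ it freezes an atom, with position density $|\psi_1|^2/\epsilon^2$, and leaves the vacuum. Otherwise it is a common jump and leaves the one-particle state $\psi_1/\epsilon$.

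Consider the second case. Without the drive, this particle would freeze at rate $2\gamma_1$ with the same position density, leaving the vacuum. Let $\sigma_0(t)$ be its undriven no-freezing state, which has trace $e^{-2\gamma_1t}$. We control the drive by a first-order Schrieffer-Wolff transformation [14].

Define $S$ on the one-particle sector by dividing each matrix element of $-G(B+B^\dagger)$ by the corresponding change in $W$. These changes have modulus at least $U-|\Delta|$, so $\|S\|\le C/U$ and $[W,S]=-G(B+B^\dagger)$. Insert $(1+S)\sigma_0(1+S)^\dagger$ into the driven equation

$$
\dot\sigma=\mathcal K\sigma+\sigma\mathcal K^\dagger+2\gamma_2\mathcal N\sigma\mathcal N.
$$

The commutator cancels the drive. Every remaining error term contains $S$ and operators that are bounded on the sectors involved, so the residual has trace norm at most $Ce^{-2\gamma_1t}/U$. The map from the initial state to the outcome of the next freezing is a trace-norm contraction. The drive therefore changes that outcome by at most $C/U$.

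The extra delay, of mean $1/2\gamma_1$, changes the law of the total waiting time by at most $\gamma\epsilon^2/\gamma_1$. Finally, $2\gamma|\psi_1(x)|^2=\lambda(x)[1+O(1/U)]$ uniformly in $x$. This proves (A).

Equation (7) defines the deposition process of Ref. [7] in the continuum. We now show that the errors in (A) are summable along it. Let $I=\int_0^lv_\xi^{-2}dx$. The distance from $x$ to $\xi$ is at least $a=v_\xi(x)^{-1/6}$, and $a\le l$. Hence $v_\xi(y)\le64v_\xi(x)$ for $|y-x|\le a/2$, which covers a length of at least $a/2$ in $[0,l]$. This gives $I\ge\kappa v_\xi(x)^{-13/6}$ for every $x$, so that $1/U\le CI^{6/13}$.

A deposit at $x$ at least doubles the field on the same set, and so lowers $I$ by at least $\kappa v_\xi(x)^{-13/6}$. The position $x$ has density $v_\xi^{-2}/I$. By Jensen's inequality the mean decrease of $I$ is at least

$$
\kappa I^{-1}\int v_\xi^{-25/6}dx\ge\kappa'I^{13/12}.
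$$

Put $\beta=\frac6{13}-\frac1{12}>0$. By concavity, the mean decrease of $I^\beta$ is at least $\kappa I^{6/13}$. Summing over the successive configurations $\xi_0,\xi_1,\dots$ of the deposition process gives

$$
\mathbb E\sum_{k\ge0}\frac1{U(\xi_k)}\le CI(\xi_0)^\beta\le C|\xi_0|^{-2\beta}.\tag{8}
$$

We replace the quantum steps by classical ones, one at a time from the beginning. By (A) and (8), the entire freezing record starting from the vacuum is within $C|\xi_0|^{-2\beta}$ of the classical record in total variation. At any time, the Fock state is on average within $2\sqrt\nu$ of the vacuum in trace norm. We can choose a time at which $\nu$ is small and $|\xi|$ is large with high probability, and we conclude the following.

*(B) For every $\eta>0$ there are a time $t_*$ and a coupling in which, with probability at least $1-\eta$, the frozen set coincides for all $t\ge t_*$ with the deposition process started from $\xi(t_*)$.*

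Having reduced the problem to deposition, we turn to its long-time behaviour. In the time variable $\tau=R(t)^{-13}$ its rate density is $v_\xi^{-2}$. This is covariant under $x\to ax$, $\tau\to a^{-13}\tau$. From now on $C$ and $\kappa$ are absolute constants.

We use the standard graphical construction, with a Poisson process of *proposals* $(x,h,\tau)$ of unit intensity. A proposal of height $h>0$ is accepted if $h<v_\xi(x)^{-2}$. An occupied cell of length $s$ can only accept proposals with $h\le s^{12}$. This gives a *counting bound*: the cell gains at most one point more than the number of such proposals. In particular, a cell of length $\tau^{-1/13}$ gains at most $1+\mathrm{Poisson}(1)$ points by time $\tau$.

The reason for the loss of memory is that the interaction distance keeps shrinking. Once two processes agree on a sufficiently crowded interval, a disagreement outside can advance only a finite total distance into it.

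*(C) Let two processes, on intervals containing $[-1,1]$, be driven by the same proposals. Suppose each starts with at most $s$ points in $[-s,s]$ for every $s>0$, and with at least one point in $[-K,K]$. Then there are decreasing events $E_j$, determined by the proposals up to deterministic times $\tau_j$, on whose intersection $E_\infty$ the processes agree on $[-\frac14,\frac14]$ forever. They satisfy $\mathbb P(E_\infty)\ge\delta(K)>0$ and $\mathbb P(E_j\setminus E_\infty)\le C2^{-4j}$.*

Put $R_j=2^{-20j}$ and $a_j=2^{-19j}$, and divide the line into level-$j$ cells of length $a_j$. Fix a large $j_0$, and set $\tau_{j_0}=1$ and $\tau_j=R_j^{-13}$ for $j>j_0$. Call a proposal *early* if $|x|\le1$, $\tau\le1$ and $h\le(K+1)^{12}$. No other proposal with $|x|\le1$ and $\tau\le1$ can be accepted. We impose three conditions.

1. For $j\ge j_0$, each level-$j$ cell at distance $s$ from the origin receives, up to time $\tau_j$, at most $2^{j+1}(1+s)$ non-early proposals with $h\le R_j^{12}$.
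2. For $j>j_0$, the middle third of each level-$j$ cell in $[-\frac12,\frac12]$ receives, during $(\tau_{j-1},\tau_j]$, a proposal with $h\le\kappa R_j^2a_j^{10}$.
3. The early proposals consist of exactly one in the middle third of each level-$j_0$ cell in $[-\frac12,\frac12]$, each with $h\le\kappa R_{j_0}^2a_{j_0}^{10}$.

The Poisson mean in condition 1 is at most $2^j$, and that in condition 2 is at least $\kappa2^{11j}/6$. Poisson tail bounds, summed over the cells, show that these conditions fail at level $j$ with probability at most $C2^{-4j}$. They are independent of condition 3, which has a positive probability $2\delta(K)$. We condition on it.

While condition 1 holds and $\tau\le\tau_j$, the counting bound with cells of length $R_j$ shows that a level-$j$ cell gains at most $2^{j+2}(1+s)$ points. Consider $x\in[-\frac12,\frac12]$ and $a_j/3\le d\le1$. Summing over cells, all points at distance at least $d$ from $x$ produce a field of at most

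$$
\frac{C}{R_jd^5}.\tag{9}
$$

The initial points contribute only a constant to this bound. For small $\kappa$, a proposal as in condition 2 or 3 is therefore accepted whenever its cell is empty. It follows that the processes agree on $[-\frac12,\frac12]$ at time 1, and that every level-$j$ cell in this interval is occupied at time $\tau_j$.

We now follow an interval of agreement, initially $(-\frac12,\frac12)$. When only one process accepts a proposal inside it, we move the nearer endpoint to that proposal. Consider the stage $(\tau_{j-1},\tau_j]$, and suppose that the conditions have held so far and the interval still contains $[-\frac14,\frac14]$.

The common points then produce a field of at least $(Ca_j)^{-6}$ throughout the interval. At distance $d$ from the nearer endpoint, the two rate densities differ by at most $Ca_j^{12}$. For $d\ge a_j$ they differ by at most $Ca_j^{18}/(R_jd^5)$, by (9). The mean length lost during the stage is therefore at most

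$$
C\tau_j\left(\int_0^{a_j}a_j^{12}\,z\,dz+\int_{a_j}^\infty\frac{a_j^{18}}{R_jz^4}\,dz\right)\le C\,\frac{a_j^{15}}{R_j^{14}}=C2^{-5j}.
$$

We stop as soon as a condition fails or the loss in stage $j$ exceeds $2^{-j}$. By Markov's inequality this happens in stage $j$ with probability at most $C2^{-4j}$. Let $E_j$ be the event that condition 3 holds and we have not stopped by time $\tau_j$. For large $j_0$, the allowed losses sum to less than $\frac14$ and the stopping probabilities sum to less than $\frac12$. This proves (C).

Repeated attempts turn this positive probability into agreement almost everywhere.

*(D) Let $X$ be a process on $[0,L]$, starting from at least one and at most $n_0L$ points. Cut $[0,L]$ into pieces of length at least $l_0$. Let $X'$ be the union of the independent processes on the pieces, each started from its two ends and driven by the same proposals as $X$. Then the mean number of points on which $X$ and $X'$ differ at time $\tau$ is $o(L\tau^{1/13})$, uniformly for fixed $n_0$ and $l_0$.*

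Choose $x$ uniformly in $[0,L]$ and fix a large $K$. For a time $T$ write $R=T^{-1/13}$, and call $T$ *good* if the following hold:

- The point $x$ is at least $R$ from the ends of its piece.
- Both $X$ and $X'$ have at most $Ks/R$ points in $[x-s,x+s]$, for every $s>0$.
- Both $X$ and the process on the piece containing $x$ have a point within $KR$ of $x$.

The first requirement fails with probability at most $2R/l_0$. For the second we use the Hardy-Littlewood maximal inequality [15]. It states that, for a set of $k$ points, the centres $x$ for which some $[x-s,x+s]$ holds more than $\alpha s$ points have total length at most $Ck/\alpha$. The counting bound gives $\mathbb E k\le CL/R$ for large $T$, so the second requirement fails with probability at most $C/K$.

Suppose the first two hold and the third fails. The field of the process in question on $[x-R,x+R]$ has then never exceeded $CK^{-4}R^{-6}$. There can have been no proposal there with $h\le\kappa K^8R^{12}$, an event of probability at most $e^{-\kappa K^8}$. Every sufficiently large $T$ is therefore good with probability at least $1-C/K$.

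At a good time, (C) applies around $x$ with unit of length $R/K$ and with $K^2$ in place of $K$. Choose large deterministic times $T_1<\dots<T_q$, so far apart that each event $E_j$ is decided before the next attempt. The probability that no attempt leads to permanent agreement is at most

$$
\frac{2C}K+\big[1-\delta(K^2)\big]^{q/2}+Cq2^{-4j}.
$$

The terms correspond to fewer than $q/2$ good times, to failure of $E_j$ at all good times, and to a later failure after $E_j$ has occurred. Choosing $K$, $q$ and $j$ in this order makes the sum less than any given $\eta$.

With probability at least $1-\eta$, the processes thus agree forever on a neighbourhood of $x$ of fixed radius. For large $\tau$, the mean number of cells of length $\tau^{-1/13}$ containing a discrepancy is then at most $\eta L\tau^{1/13}+1$. The counting bound and the Cauchy-Schwarz inequality limit the mean number of discrepancies to $C\sqrt\eta\,L\tau^{1/13}$ for large $\tau$. This proves (D).

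The limit law now follows from scale covariance. For a bounded continuous function $f$, define

$$
\Phi=\tau^{-1/13}\sum_{\text{gaps}}f(\tau^{1/13}\ell),
$$

where $\ell$ is the gap length. Adding or removing a point changes the sum by at most $3\sup|f|$. Let $F(\tau)=\mathbb E\Phi$ for the *reference process*, which lives on $[0,1]$ and starts from $\{0,1\}$. For the process on $[0,L]$ started from its ends, $\mathbb E\Phi=LF(L^{13}\tau)$.

Apply (D) with pieces of unit length and one last piece of length between 1 and 2. It shows that $\limsup_{L\to\infty}|F(L^{13}\tau)-F(\tau)|$ tends to zero as $\tau\to\infty$. Hence $F$ has a limit $F(\infty)$.

For an arbitrary finite nonempty initial set in $[0,l]$, apply (D) with $q$ equal pieces. For $X'$, the quantity $\Phi/l$ is an average of $q$ independent variables of bounded variance whose means tend to $F(\infty)$. Since $q$ is arbitrary, $\Phi/l\to F(\infty)$ in mean for $X$. We define $c$ as this limit for $f=1$.

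By (B), the same convergence holds in probability for the frozen atoms. By (4), the unfrozen excitations have bounded mean number and do not affect it. The bound (6) supplies the uniform integrability needed for the limit in (3). It remains to bound $c$ and to check that the spacing distributions are tight.

For this we use the reference process and its moments $M_s=\sum_{\text{gaps}}\ell^s$, with $M_1=1$. A gap splits into fractions $u$ and $u'=1-u$ at the rate $\ell^{13}w(u)\,\theta\,du$, where

$$
w(u)=(u^{-6}+u'^{-6})^{-2},\qquad \theta=(1+y)^{-2}.
$$

Here $y$ is the field of all other points divided by the field of the two ends of the gap. Since $w\,(u^{-12}+u'^{-12})\le1$, the mean of $M_{-12}$ grows at a rate of at most $M_1$, so

$$
\mathbb EM_{-12}\le1+\tau .\tag{10}
$$

Together with $M_1=1$, this gives tightness at both zero and infinity. Once $c>0$ is known, it also gives the stated bound on $\mu$.

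We next bound $y$. Let $D_j^-$ and $D_j^+$ be the total lengths of the first $j$ gaps to the left and to the right of a given gap, and let $Z_\pm=\sum_j(D_j^\pm)^{-3}$. We use $(u\ell+D)^{-6}\le(4u\ell D)^{-3}$, the Cauchy-Schwarz inequality and $u^{-6}+u'^{-6}\ge128$ to obtain

$$
y^2\le\hat y^2:=2^{-19}\ell^6(Z_-^2+Z_+^2).
$$

By convexity, $(D_j^\pm)^{-3}$ is at most $j^{-3}$ times the mean inverse cube of the $j$ gaps. Minkowski's inequality then gives $\sum_{\text{gaps}}Z_\pm^4\le\zeta(3)^4M_{-12}$. Hence

$$
\sum_{\text{gaps}}\ell\,\hat y^2\le2^{-18}\zeta(3)^2\sqrt{M_{14}M_{-12}}.\tag{11}
$$

Put $A=\int_0^1w\,du$ and $Y=A\tau\ell^{13}$. As in the tagged-fragment method [16], let $\mathsf E$ average over the process and over a gap chosen with probability $\ell$. It also averages over an independent $u$ with density $w/A$. Equations (10) and (11) become

$$
\mathsf E\hat y^2\le2^{-18}\zeta(3)^2\sqrt{(1+1/\tau)\,\mathsf EY/A}.\tag{12}
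$$

The splitting rule gives, for the test functions $f$ used below,

$$
\tau\frac d{d\tau}\mathsf Ef(Y)=\mathsf E\big[Yf'(Y)+Y\theta\,(\tilde f-f(Y))\big],\qquad \tilde f=uf(u^{13}Y)+u'f(u'^{13}Y).\tag{13}
$$

For $f=Y$ the right-hand side is $\mathsf EY-\mathsf E[Y^2\theta g]$, with $g=1-u^{14}-u'^{14}\ge3uu'$. By (12), for $\tau\ge1$,

$$
(\mathsf EY)^2\le\mathsf E[Y^2\theta g]\;\mathsf E[(1+\hat y)^2/g]\le C\,\mathsf E[Y^2\theta g]\,\big(1+\sqrt{\mathsf EY}\big).
$$

Thus $\mathsf EY$ decreases whenever it is large, and stays bounded. Also $\mathsf EY^{-1/13}=(A\tau)^{-1/13}\mathbb EM_0\to cA^{-1/13}$. By Jensen's inequality, these two facts keep $\mathsf E\ln Y$ bounded.

Write $\langle\!\langle\cdot\rangle\!\rangle$ for the limit of $(\ln T)^{-1}\int_1^T\mathsf E(\cdot)\,d\tau/\tau$ along a sequence $T\to\infty$ on which the finitely many averages below converge. The left-hand side of (13) averages to zero whenever $\mathsf Ef(Y)$ is bounded. Taking $f=Y$, $\ln Y$ and $Y^{-1/13}$ gives

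$$
\langle\!\langle Y^2\theta g\rangle\!\rangle=\langle\!\langle Y\rangle\!\rangle,\qquad
\langle\!\langle Y\theta H_2\rangle\!\rangle=\frac1{13},\qquad
\langle\!\langle\theta Y^{12/13}\rangle\!\rangle=\frac{c}{13A^{1/13}},\tag{14}
$$

where $H_2=-u\ln u-u'\ln u'$.

Finally we take $f(Y)=\int_0^\infty(Y+s)^{-1/13}e^{-s}ds$, which satisfies $f'=f-Y^{-1/13}$ and $f(0)=\Gamma(12/13)$. With the last identity in (14), this yields

$$
cA^{-1/13}=13\langle\!\langle Y\theta\tilde f\rangle\!\rangle+13\langle\!\langle(1-\theta)Yf'\rangle\!\rangle .\tag{15}
$$

From $Y+s\ge2\sqrt{Ys}$ we have

$$
0\le-f'(Y)\le\frac{\Gamma(11/26)}{26\sqrt Y}\le\frac1{11\sqrt Y}.
$$

Since $(u^{15/2}+u'^{15/2})^2\le1-g$, it follows that

$$
f(0)-\tfrac2{11}\sqrt{Y(1-g)}\le\tilde f\le f(0).\tag{16}
$$

Only elementary integrals remain. With $z=2u-1$ we have $w=2^{-14}P^{-2}$, where

$$
P=1+21z^2+126z^4+\dots=\frac{(1+z^2)(1+14z^2+z^4)}{(1-z^2)^6}.
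$$

The series has positive coefficients, so $P\ge(1+21z^2/2)^2$. For $|z|\le\frac12$, the three factors are at most $e^{z^2}$, $e^{14z^2-4z^4}$ and $e^{6z^2+4z^4}$, so $P\le e^{21z^2}$. Integrating these bounds gives

$$
0.1367\le2^{14}A\le\frac{5\pi}{32}\sqrt{\frac2{21}}\le0.1515,\qquad
\mathsf Ez^2\le\frac{(\pi/32)(2/21)^{3/2}}{0.1367}\le0.0212 .
$$

Also $w(1-g)/g\le(uu')^{11}(1-2uu')/3$. The integral of the right-hand side is $0.52\,(11!)^2/(3\cdot23!)<1.07\times10^{-8}$, so

$$
\mathsf E[(1-g)/g]\le0.0013 .
$$

The power series of $H_2$ in $z$ gives $(1-z^2)\ln2\le H_2\le\ln2$, and hence $\mathsf EH_2\ge0.678$. Equation (12) gives $\langle\!\langle\hat y^2\rangle\!\rangle\le0.00191\langle\!\langle Y\rangle\!\rangle^{1/2}$. We use $1-\theta\le2\hat y\sqrt\theta$, the first two identities in (14) and the Cauchy-Schwarz inequality to find

$$
0.678\,\langle\!\langle Y\rangle\!\rangle\le\frac1{13}+2\langle\!\langle Y^2\theta g\rangle\!\rangle^{1/2}\langle\!\langle H_2^2\hat y^2/g\rangle\!\rangle^{1/2}\le\frac1{13}+0.061\langle\!\langle Y\rangle\!\rangle^{3/4}.
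$$

This forces $\langle\!\langle Y\rangle\!\rangle\le0.134$, and hence $\langle\!\langle\hat y^2\rangle\!\rangle\le0.0007$. The second identity in (14) then gives

$$
\frac1{\ln2}\le13\langle\!\langle Y\theta\rangle\!\rangle\le\frac1{\ln2}+13\times0.0212\times0.134<1.480 .
$$

We insert these bounds and (16) into (15). The two correction terms obey

$$
\langle\!\langle Y^{3/2}\theta\sqrt{1-g}\rangle\!\rangle\le\langle\!\langle Y\rangle\!\rangle\sqrt{0.0013},\qquad
\langle\!\langle(1-\theta)\sqrt Y\rangle\!\rangle\le2\langle\!\langle Y\rangle\!\rangle^{1/2}\langle\!\langle\hat y^2\rangle\!\rangle^{1/2},
$$

again by the Cauchy-Schwarz inequality. With $\Gamma(12/13)=1.0507\ldots$, we obtain

$$
\begin{aligned}
cA^{-1/13}&\le1.480\,\Gamma(12/13)<1.556,\\
cA^{-1/13}&\ge\frac{\Gamma(12/13)}{\ln2}-\frac{26}{11}\Big(0.134\sqrt{0.0013}+\sqrt{0.134\times0.0007}\Big)>1.48 .
\end{aligned}
$$

Since $0.4067\le A^{1/13}\le0.4100$, this gives $0.60\le c\le0.64$ and completes the proof.

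We have shown that a dephased chain of super-atoms approaches a universal self-similar state. The proportionality to length seen in Ref. [4] holds asymptotically, but the fixed blockade radius is replaced by a mean spacing between $1.56R(t)$ and $1.67R(t)$. Fewer than 2.5% of the spacings are shorter than $0.7R(t)$. The homogeneous-background estimate of Ref. [8] has the correct exponent, but its prefactor in our units is $(13/4)^{1/13}\approx1.09$, which is too large by at least 70%. Late-time data should collapse when plotted against $\varrho t$, whereas early collective oscillations depend on $\sqrt\varrho\,t$. For $C_6\propto n^{11}$, the spacing scales with the principal quantum number as $n^{22/13}$, rather than the $n^{11/6}$ of a radius set by the linewidth.

The order of limits in (3) matters, since at finite $N$ the growth must end. The dense limit makes the single-atom Rabi frequency small compared with $\gamma$ while leaving $G/\gamma$ arbitrary. This is the ordering of scales in Ref. [4], although the pulses used there are too short to test an asymptotic law. We have not obtained a rate of convergence, and we have not treated radiative decay, atomic motion, a finite transverse width or the case $\gamma_1=0$. Natural next steps are to allow a lattice spacing comparable to $R(t)$, and to refine the coupling argument enough to determine the limiting Mandel $Q$-factor.

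---

[1] M. D. Lukin *et al.*, Phys. Rev. Lett. **87**, 037901 (2001).

[2] R. Heidemann *et al.*, Phys. Rev. Lett. **99**, 163601 (2007).

[3] H. Weimer, R. Löw, T. Pfau and H. P. Büchler, Phys. Rev. Lett. **101**, 250601 (2008); R. Löw *et al.*, Phys. Rev. A **80**, 033422 (2009).

[4] M. Viteau, M. G. Bason, J. Radogostowicz, N. Malossi, D. Ciampini, O. Morsch and E. Arimondo, *Rydberg atoms in one-dimensional optical lattices* (arXiv, March 2011); Phys. Rev. Lett. **107**, 060402 (2011).

[5] I. Lesanovsky and J. P. Garrahan, Phys. Rev. Lett. **111**, 215305 (2013).

[6] M. M. Valado *et al.*, Phys. Rev. A **93**, 040701(R) (2016).

[7] R. Gutiérrez, J. P. Garrahan and I. Lesanovsky, Phys. Rev. E **92**, 062144 (2015), arXiv:1507.02652.

[8] E. Levi, R. Gutiérrez and I. Lesanovsky, J. Phys. B **49**, 184003 (2016), arXiv:1602.01314.

[9] V. Noel and I. Lesanovsky, arXiv:2604.10538 (2026).

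[10] M. D. Brennan and R. Durrett, Ann. Probab. **14**, 1024 (1986); Probab. Theory Relat. Fields **75**, 109 (1987).

[11] N. Georgiou and A. R. Wade, arXiv:2010.00671 (2020).

[12] J. Dalibard, Y. Castin and K. Mølmer, Phys. Rev. Lett. **68**, 580 (1992).

[13] J. Honer, R. Löw, H. Weimer, T. Pfau and H. P. Büchler, Phys. Rev. Lett. **107**, 093601 (2011); D. Petrosyan, M. Höning and M. Fleischhauer, Phys. Rev. A **87**, 053414 (2013).

[14] J. R. Schrieffer and P. A. Wolff, Phys. Rev. **149**, 491 (1966).

[15] W. Rudin, *Real and Complex Analysis*, 3rd ed. (McGraw-Hill, 1987), Chap. 7.

[16] J. Bertoin, *Random Fragmentation and Coagulation Processes* (Cambridge University Press, 2006).
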